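\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\diam}{\operatorname{diam}}

\title[A short proof for friends-and-strangers graphs]{A short proof of the minimum degree theorem for friends-and-strangers graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ and $Y$ be connected graphs on $n$ vertices with $\delta(X)\le\delta(Y)$ and $2\delta(X)+3\delta(Y)\ge 3n$. Mawhinney recently proved that the friends-and-strangers graph $\FS(X,Y)$ is connected, as conjectured by Bangachev, and has diameter $O(n^2/\delta(X))$. We give a short proof from first principles. The main point is that every edge of $\FS(X^2,Y)$ can be replaced by a path of length at most $13$ in $\FS(X,Y)$, and that this step can be repeated. The proof gives explicit constants. An analysis of its equality case shows that $3n$ can be lowered to $3n-1$, which is best possible.
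\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Y$ be simple graphs on $n$ vertices. As in \cite{M}, we call the vertices of $X$ \emph{people}, adjacent people \emph{friends}, and the vertices of $Y$ \emph{houses}. A \emph{configuration} is a bijection $\sigma\colon V(X)\to V(Y)$. A \emph{move} swaps two friends who occupy adjacent houses. The \emph{friends-and-strangers graph} $\FS(X,Y)$ of Defant and Kravitz \cite{DK} has the configurations as vertices and the moves as edges. The map $\sigma\mapsto\sigma^{-1}$ shows that $\FS(X,Y)\cong\FS(Y,X)$, so we may assume that the minimum degrees satisfy $\delta(X)\le\delta(Y)$.

We say that people $u,v$ can be \emph{exchanged in $k$ moves} from $\sigma$ if $\sigma$ and $\sigma\circ(u\,v)$ are at distance at most $k$ in $\FS(X,Y)$. Thus everyone else must end where they started.

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be connected graphs on $n$ vertices with $\delta(X)\le\delta(Y)$ and
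\[2\delta(X)+3\delta(Y)\ge 3n.\]
Then any two friends can be exchanged in $339$ moves from any configuration. Moreover, $\FS(X,Y)$ is connected and $\diam\FS(X,Y)\le 2034\,n^2/\delta(X)$.
\end{theorem}

\subsection*{Previous results}
Alon, Defant and Kravitz \cite{ADK} proved connectivity when $\delta(X)\ge 9n/14+2$ and $n\ge16$. Bangachev \cite{B} proved it under the hypotheses of Theorem~\ref{thm:main} when also $\delta(X)>n/2$, and conjectured that this extra condition is unnecessary \cite[Conjecture 8.1]{B}. He also proved connectivity for connected graphs with $\delta(X)+2\delta(Y)\ge2n$. In that range Akella and Li \cite{AL} bounded the diameter by $O(n^5)$.

Theorem~\ref{thm:main}, with unspecified constants, is due to Mawhinney \cite[Theorems 1.9 and 1.12]{M}, who also showed that the order $n^2/\delta(X)$ is best possible. To my knowledge this is the only previous proof. It is a long case analysis. It relies on Wilson's theorem on sliding puzzles \cite{W} and an extension from \cite{DK}, the diameter bound of Kornhauser, Miller and Spirakis \cite{KMS}, a bounded-length version of Menger's theorem, and a structure lemma from \cite{B}.

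\subsection*{What is new}
Sections~\ref{sec:square} and~\ref{sec:main} give a complete proof of Theorem~\ref{thm:main} that uses no result from the literature. The proof in \cite{M} directly exchanges two friends in non-adjacent houses. We instead exchange two people who are in adjacent houses and have a common friend. This takes one count and three short cases. It allows us to replace $X$ by its square $X^2$, in which two people are adjacent if their distance in $X$ is $1$ or $2$. Squaring does not lower the minimum degree, so the step can be repeated.

The constant $339$ supplies the explicit constant requested in \cite[Question 9.7]{M}; we do not claim that it is sharp. The method also answers \cite[Question 9.6]{M}, which asks for the best additive constant in the degree condition.

\begin{theorem}\label{thm:sharp}
Theorem~\ref{thm:main} holds with $3n-1$ in place of $3n$, if the constants $339$ and $2034$ are replaced by $1683$ and $10098$.
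\end{theorem}

This is proved in Section~\ref{sec:sharp}, which is not needed for Theorem~\ref{thm:main}. As noted in \cite[Section 9]{M}, the value $3n-2$ is not enough: for even $n\ge4$, if $X$ is an $n$-cycle and $Y$ is $K_n$ minus a perfect matching, then $\FS(X,Y)$ is disconnected by \cite[Section 4]{DK}.

\subsection*{Borrowed ideas}
Enlarging one of the two graphs by exchangeable pairs goes back to \cite[Proposition 2.8]{ADK}. Making preparatory moves, exchanging on a triangle and undoing the preparation is a standard device; see \cite[Section 2]{B}. The count \eqref{eq:count} below is adapted from the start of \cite[Section 5]{M}, where it is applied to friends in non-adjacent houses. The last paragraph of Section~\ref{sec:main} is the routine argument of \cite[Lemma 3.8]{M}.

\section{Squaring the friendship graph}\label{sec:square}

We write $\sim$ for adjacency in either graph, and $t'=\sigma(t)$ for the house of $t$ in the starting configuration $\sigma$. Put
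\[m=n-\delta(Y)\ge1.\]
Then \emph{every house is non-adjacent to at most $m$ houses, itself included}, and the condition $2\delta(X)+3\delta(Y)\ge3n$ reads $2\delta(X)\ge3m$.

We first solve two small puzzles. They need no degree condition.

\begin{lemma}\label{lem:tri}
Suppose that three people induce a connected subgraph of $X$, their houses induce a connected subgraph of $Y$, and one of these two subgraphs is a triangle. Then any two of the three people can be exchanged in $3$ moves.
\end{lemma}

\begin{proof}
By symmetry, assume that the houses form a triangle. Then any two friends among the three people can always be swapped. So two distinct transpositions $\alpha,\beta$ of these people are always available, and the third transposition is $\alpha\beta\alpha$.
\end{proof}

\begin{lemma}\label{lem:four}
Suppose that four people lie on a $4$-cycle of $X$ and their houses lie, in any order, on a $4$-cycle of $Y$. Suppose that a fifth person $t$ has $i$ friends among these people, that $t'$ has $j$ neighbours among these houses, and that $i+j\ge5$. Then any two of the four people can be exchanged in $13$ moves.
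\end{lemma}

\begin{proof}
We have $i,j\ge1$, and by the symmetry between $X$ and $Y$ we may assume $i\ge3$. Label the people $1,2,3,4$ around their cycle so that $t$ is a friend of $1,2,3$. Label the houses $h_1,h_2,h_3,h_4$ around their cycle so that $t'\sim h_1$. Record an arrangement of the four people by listing the occupants of $h_1,h_2,h_3,h_4$. In the closed chain
\[
1234\leftrightarrow\begin{matrix}2134\\1243\end{matrix}\leftrightarrow
2143\leftrightarrow\begin{matrix}2413\\3142\end{matrix}\leftrightarrow
3412\leftrightarrow\begin{matrix}4312\\3421\end{matrix}\leftrightarrow
4321\leftrightarrow\begin{matrix}4231\\1324\end{matrix}\leftrightarrow1234,
\]
any two arrangements in consecutive columns differ by a move that uses only edges of the two cycles. So these twelve arrangements form a set $A$ whose members are at most $4$ moves apart. The reflection $h_2\leftrightarrow h_4$ of the cycle of houses maps $A$ to a set $A^*$ with the same property. Each of the twelve ordered pairs of occupants of $(h_1,h_3)$ occurs in $A$, so $A\cup A^*$ contains all $24$ arrangements.

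Starting from $1243\in A$, swap $t$ with $1$. The mutual friends $2,t,3$ now occupy the path $h_2h_1h_4$. Exchange $2$ and $3$ by Lemma~\ref{lem:tri}, and swap $t$ with $1$ again. This reaches $1342\in A^*$ in at most $5$ moves. Hence any two arrangements are at most $4+5+4=13$ moves apart.
\end{proof}

\begin{proposition}\label{prop:key}
Suppose that $2\delta(X)\ge3m$. If two people $u,v$ have a common friend and occupy adjacent houses, then they can be exchanged in $13$ moves.
\end{proposition}

\begin{proof}
Let $p=u'$, $q=v'$ and $\sigma^*=\sigma\circ(u\,v)$. We may assume $u\not\sim v$. The \emph{score} of a person $t\notin\{u,v\}$ is the number of true statements among
\[t\sim u,\qquad t\sim v,\qquad t'\sim p,\qquad t'\sim q.\]
If some $t$ has score $4$, apply Lemma~\ref{lem:tri} to $u,t,v$. So assume that all scores are at most $3$, and let $T$ be the set of people with score $3$. Summing the scores gives
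\begin{equation}\label{eq:count}
|T|+2(n-2)\ \ge\ \deg u+\deg v+(\deg p-1)+(\deg q-1)\ \ge\ 2\delta(X)+2(n-m)-2.
\end{equation}
Thus $|T|\ge2\delta(X)-2m+2\ge m+2$.

Choose a common friend $w$ of $u$ and $v$, \emph{taking $w\in T$ if possible}. Put $r=w'$ and
\[S=\{t\in T: t'\sim r\}.\]
Note that $u,v,w\notin S$. Since $w$ does not have score $4$, one of the at most $m$ houses non-adjacent to $r$ is $p$ or $q$. Neither of these is occupied by a member of $T$, so
\begin{equation}\label{eq:S}
|S|\ge|T|-(m-1).
\end{equation}
Hence $|S|\ge3$. Every member of $S$ is a friend of $u$ or of $v$. So either $S$ contains a common friend of $u$ and $v$, or, after interchanging the names of $u$ and $v$ if necessary, we are in the following case.

\smallskip
\emph{Case 1: two people $y,z\in S$ are friends of $u$ but not of $v$.}
They have score $3$, so $y'$ and $z'$ are adjacent to both $p$ and $q$. Start from either $\sigma$ or $\sigma^*$, and let $h\in\{p,q\}$ be the house of $u$. Move $u$ once around the cycle $h\,y'\,r\,z'$. The occupants of $(h,y',r,z')$ change as follows:
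\[(u,y,w,z)\to(y,u,w,z)\to(y,w,u,z)\to(y,w,z,u)\to(u,w,z,y).\]
The two resulting configurations still differ only by the exchange of $u$ and $v$, and now $u,w,v$ occupy the triangle $\{p,y',q\}$. By Lemma~\ref{lem:tri}, $\sigma$ and $\sigma^*$ are at most $4+3+4=11$ moves apart.

\smallskip
Now suppose that some $z\in S$ is a common friend of $u$ and $v$. Then $w\in T$ by the choice of $w$. So each of the adjacent houses $r$ and $z'$ is adjacent to exactly one of $p,q$. By symmetry assume $r\sim p$.

\smallskip
\emph{Case 2: $z'\sim p$.}
Starting from either $\sigma$ or $\sigma^*$, move $w$ from $r$ to $p$ and then to $q$. The two resulting configurations still differ only by the exchange of $u$ and $v$, and now $u,z,v$ occupy the triangle $\{r,z',p\}$. By Lemma~\ref{lem:tri}, $\sigma$ and $\sigma^*$ are at most $2+3+2=7$ moves apart.

\smallskip
\emph{Case 3: $z'\sim q$.}
Now $u\,w\,v\,z$ is a $4$-cycle of $X$ with at most one chord, and $p\,r\,z'\,q$ is a $4$-cycle of $Y$ with no chord. For each of the other $n-4$ people define $i$ and $j$ as in Lemma~\ref{lem:four}. The sum of all the numbers $i+j$ counts the edges leaving the two cycles, so it is at least
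\[(4\delta(X)-10)+(4\delta(Y)-8)=4(n-4)+4(\delta(X)-m)-2.\]
This exceeds $4(n-4)$ because $\delta(X)>m$. So some person has $i+j\ge5$, and Lemma~\ref{lem:four} exchanges $u$ and $v$ in $13$ moves.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By Proposition~\ref{prop:key}, every edge of $\FS(X^2,Y)$ can be replaced by a path of length at most $13$ in $\FS(X,Y)$. Since $\delta(X^2)\ge\delta(X)$, the proposition also applies to the pair $(X^2,Y)$.

This already proves Bangachev's conjecture. Repeated squaring turns $X$ into $K_n$, and $\FS(K_n,Y)$ is connected because the transpositions along the edges of a connected graph generate the symmetric group. For the quantitative statements we square only twice, and obtain:
\begin{itemize}
\item[$(*)$] two people who are at distance at most $4$ in $X$ and occupy adjacent houses can be exchanged in $13^2=169$ moves.
\end{itemize}

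Let $a$ and $b$ be friends. Put $g(x)=\max\{d_X(x,a),d_X(x,b)\}$ and $B=\{x:g(x)\le4\}$. We claim that $|B|\ge2m$. If $B=V(X)$, then $|B|=m+\delta(Y)\ge m+\delta(X)\ge2m$. Otherwise, since $X$ is connected, $g(a)=1$, and $g$ changes by at most $1$ along an edge, some $x$ has $g(x)=3$. Say $d_X(x,a)=3$. The closed neighbourhoods of $x$ and $a$ are then disjoint subsets of $B$, so $|B|\ge2\delta(X)+2\ge2m$.

If $a'\sim b'$, one move exchanges $a$ and $b$. Otherwise $a'$ and $b'$ are each non-adjacent to both $a'$ and $b'$, so at most $2m-2$ houses fail to be common neighbours of $a'$ and $b'$. Hence some $c\in B$ has $c'\sim a'$ and $c'\sim b'$. Exchange $a$ with $c$, then $a$ with $b$, then $b$ with $c$. Each step involves adjacent houses, and the net effect is to exchange $a$ and $b$. By $(*)$ this takes at most $169+1+169=339$ moves.

Finally, let $D=\diam X$. Every permutation of the people is a product of fewer than $n$ transpositions. By conjugating along a shortest path, every transposition is a product of at most $2D-1$ transpositions of friends. So any two configurations are at most $339\cdot2Dn$ moves apart. Taking every third vertex of a shortest path of length $D$ gives more than $D/3$ disjoint closed neighbourhoods, so $D\le3n/\delta(X)$. Therefore $\diam\FS(X,Y)\le2034\,n^2/\delta(X)$. \qed

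\section{The sharp additive constant}\label{sec:sharp}

The hypothesis of Theorem~\ref{thm:sharp} reads $2\delta(X)\ge3m-1$. Section~\ref{sec:main} used the degree conditions only through Proposition~\ref{prop:key} and the inequalities $\delta(Y)\ge\delta(X)\ge m$, which still hold. Since $2\cdot29^2+1=1683$ and $6\cdot1683=10098$, Theorem~\ref{thm:sharp} follows from the next proposition.

\begin{proposition}
Suppose that $2\delta(X)\ge3m-1$. If two people have a common friend and occupy adjacent houses, then they can be exchanged in $29$ moves.
\end{proposition}

\begin{proof}
If $m=1$, then $Y$ is complete and Lemma~\ref{lem:tri} applies. So let $m\ge2$; then $\delta(X)>m$. Call two people a \emph{hard pair} in a configuration if they have a common friend, occupy adjacent houses, and cannot be exchanged in $13$ moves.

\smallskip
\emph{Step 1: hard pairs force equality.}
Run the proof of Proposition~\ref{prop:key} on any hard pair $u,v$. Now \eqref{eq:count} gives $|T|\ge m+1$, and \eqref{eq:S} gives $|S|\ge2$. The arguments in Cases 1--3 need no degree condition beyond $\delta(X)>m$, so none of those cases occurs. Thus $S=\{y,z\}$, where $y$ is a friend of $u$ but not $v$, and $z$ is a friend of $v$ but not $u$. In particular, $y'$ and $z'$ are adjacent to each of $p,q,r$.

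Since $|S|=2$, equality holds in \eqref{eq:S} and throughout \eqref{eq:count}. Equality in \eqref{eq:S} shows that $r$ is adjacent to exactly one of $p,q$, say $p$. Equality in \eqref{eq:count} shows that $\deg p=n-m$ and that no score is below $2$. So in every configuration:
\begin{itemize}
\item[(H)] the members of a hard pair are not friends, and every other person has score at least $2$ with respect to that pair.
\end{itemize}

\emph{Step 2: sorting along a path.}
Fix a hard pair $u,v$ in $\sigma$, with the notation of Step 1. Then $(x_1,\dots,x_5)=(y,u,w,v,z)$ is a path in $X$. By a \emph{word} we mean an ordering of $p,q,r,y',z'$ in which $y'$ precedes $z'$. It stands for the configuration that puts $x_1,\dots,x_5$ in these houses, in this order, and otherwise agrees with $\sigma$. For example,
\[\sigma=(y',p,r,q,z'),\qquad\sigma^*=(y',q,r,p,z').\]
Any two of the five houses are adjacent, except for $q,r$ and possibly $y',z'$. So two words with $q,r$ in the same order are at most $\binom52-2=8$ moves apart: sort one into the other by swapping consecutive entries that are out of order.

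The words $\sigma$ and $\sigma^*$ have $q,r$ in opposite orders. As $8+13+8=29$, it suffices to find two words, at most $13$ moves apart, that have $q,r$ in opposite orders. Suppose that there are none.

\smallskip
\emph{Step 3: a contradiction.}
If $r$ lies between $p$ and $q$ in a word, then exchanging the occupants of $p$ and $q$ reverses the order of $q,r$. So these occupants form a hard pair whenever they have a common friend. The same holds with $q$ and $r$ interchanged. In particular, for $i=1,2,3$, the pair $x_i,x_{i+2}$ is hard in the words that have $(p,r,q)$ or $(p,q,r)$ in positions $i,i+1,i+2$.

Since $\deg p=n-m\le n-2$, some person $t$ has $t'\ne p$ and $t'\not\sim p$. This person is not one of the $x_i$. By (H), for each $i=1,2,3$ we have $x_i\not\sim x_{i+2}$, and $t$ is a friend of at least one of $x_i,x_{i+2}$. Moreover, $t$ is a friend of both unless $t'$ is adjacent to both $q$ and $r$.

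Suppose that $t'$ is adjacent to both $q$ and $r$. The person $t$ has a friend in each of $\{x_1,x_3\}$, $\{x_2,x_4\}$, $\{x_3,x_5\}$, and so is a friend of two consecutive people $x_j,x_{j+1}$. Take a word with $q,r$ in positions $j,j+1$. Lemma~\ref{lem:tri}, applied to the triangle $t,x_j,x_{j+1}$, reverses the order of $q,r$ in $3$ moves. This is a contradiction.

Otherwise $t$ is a common friend of $x_1$ and $x_5$, so they form a hard pair in the word $(p,y',r,z',q)$. But $x_3$ is a friend of neither, and its house $r$ is not adjacent to $q$. So $x_3$ has score $1$, contradicting (H).
\end{proof}

\end{document}
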